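# Interconnection of Lagrange–Dirac systems without clean intersection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jacobs and Yoshimura proved that four descriptions of an interconnected Lagrangian system are equivalent when the interaction is a velocity constraint that meets the subsystem constraints with constant rank. We extend the equivalence to arbitrary interaction Dirac structures and replace constant rank by a finite-order condition along the motion. The interaction forces may then have poles. Our main result bounds these poles. Fix c analytic subsystem constraints. For an open dense set of interactions with s constraints, the equivalence holds for all Lagrangians and all motions with nonzero velocity, with poles of order at most c+s. For generic interaction Dirac structures the bound is c+1. Both bounds are attained on open sets.

## 1. Known results and what is new

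Jacobs and Yoshimura [1] couple subsystems $(Q_i,L_i,\Delta_i)$ by a subbundle $\Sigma\subset TQ$, where $Q=\prod Q_i$. Their main theorem identifies four descriptions of the motion:

- the Dirac equation for Gualtieri's tensor product [2];
- the subsystem equations with interaction forces;
- a variational principle for the whole system;
- variational principles for the parts.

They assume that the interaction Dirac structure is the lift of $\Sigma\oplus\Sigma^\circ$. They also assume that $\Sigma$ meets $\Delta=\bigoplus\Delta_i$ *cleanly*, that is, with locally constant rank. They leave general interactions to future work.

Parks and Leok [3] discretized this theory. Barbero-Liñán et al. [4] gave a general geometric construction of interconnections. Berger et al. [5] allow infinite-dimensional components under a surjectivity hypothesis. Frejlich and Martínez Torres [6] describe the product of integrable Dirac structures whenever it is smooth. For the interactions of [1], however, smoothness of the product is equivalent to cleanness.

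The closest result is due to Kirchhoff [7]. He shows by example that a solution of an interconnected port-Hamiltonian system need not come from regular port variables. He excludes this under a sufficient condition that also forces the composed structure to be smooth. At rank drops, Cortés et al. [8] derive a rule for momentum jumps. Özdemir [9] relates boundedness of actuator forces in parallel robots to the vanishing order of a determinant.

**Cleanness cannot be arranged by perturbation.** Take two spherical pendula, with $Q_i=\mathbb R^3\setminus\{0\}$ and $\Delta_i$ tangent to the spheres about the origin. Let $\Sigma$ be any hyperplane field on $Q$. If $\Delta\cap\Sigma$ has constant rank 4, the coupling is vacuous. Constant rank 3 would give a line field on $S^2\times S^2$, whose Euler characteristic is 4. So no nontrivial scalar coupling of these systems is clean.

This paper proves the following.

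- Theorem 1 gives the equivalence for every interaction Dirac structure, under a finite-order condition. It contains the theorem of [1].
- Theorem 2 shows that this condition is necessary.
- **Theorem 3, the main result,** shows that the condition holds generically, with a universal bound on the poles of the forces.
- Theorem 4 shows that the bound is sharp, and that failures of the kind found in [7] persist under perturbation.
- Theorem 5 gives the sharp bound for holonomic systems.

I know of no earlier bound of this kind. As in [1], all curves are smooth. I do not claim that every motion can be continued through a singular configuration.

## 2. Statements

### Setting

A Dirac structure on a manifold $X$ is a smooth maximal isotropic subbundle of $TX\oplus T^*X$ for the pairing $\alpha(u')+\alpha'(u)$. Integrability is not assumed.

Let $M=T^*Q$, with projection $\pi$ and canonical form $\Omega$. Let $L=\sum L_i$, possibly degenerate, and let $c$ be the corank of $\Delta$. Put $\tilde\Delta=(T\pi)^{-1}\Delta$ and $K=\tilde\Delta^\circ$. The induced Dirac structures $D_i$ of the subsystems have direct sum
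$$D_0=\{(u,\Omega^\flat u+\lambda):u\in\tilde\Delta,\ \lambda\in K\}.$$
Let $E$ be **any** Dirac structure on $M$, and define pointwise
$$D=D_0\boxtimes E=\{(u,\alpha+\beta):(u,\alpha)\in D_0,\ (u,\beta)\in E\}.$$
The family $D$ may be discontinuous.

Let $z=(q,v,p)$ be a curve in $TQ\oplus T^*Q$, defined on an open interval, and write $x=(q,p)$. The Dirac differential is $d_DL=-L_q\,dq+v\,dp$, based at $(q,L_v)$. The interconnected equation is
$$(\dot x,d_DL)\in D_x. \tag{1}$$
Inclusions of this kind include the base point condition $p=L_v$. Put
$$\mathcal S_i=\int\big(L_i+\langle p_i,\dot q_i-v_i\rangle\big)\,dt,\qquad \mathcal S=\sum\mathcal S_i .$$

Variations are smooth and compactly supported. Forces are taken along the curve, and may be generalized sections in the sense of Schwartz. A generalized section lies in a subbundle if its image in the quotient bundle is zero. It has a *pole of order at most $k$* at $t_0$ if its product with $(t-t_0)^k$ is smooth near $t_0$.

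### The order of a curve

Along $x$, define
$$R(t):K_{x(t)}\to E^*_{x(t)},\qquad \langle R\lambda,(u,\eta)\rangle=\lambda(u).$$
Near a given time, say $t=0$, there are smooth frames in which
$$R=\operatorname{diag}(t^{m_1},\dots,t^{m_\ell})\oplus R_\infty, \tag{2}$$
where $0\le m_1\le\dots\le m_\ell$ and $R_\infty$ is flat at $0$. This is Smith's reduction. An entry of least finite vanishing order divides all the other entries, so we clear its row and column and repeat.

Define the **order** $m(0)$ to be $\max(0,m_1,\dots,m_\ell)$ if $R_\infty$ vanishes near $0$, and $\infty$ otherwise. This is independent of the frames. Indeed, $m_1+\dots+m_j$ is the least vanishing order of a $j\times j$ minor, larger minors than $\ell\times\ell$ are flat, and $R_\infty\equiv0$ means $\operatorname{rank}R\le\ell$ near $0$.

The order is zero exactly where $R$ has locally constant rank. So it is always zero under the hypotheses of [1]. It is finite whenever $\Delta$, $E$ and $x$ are real-analytic.

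**Theorem 1.** *Suppose $m(t)<\infty$ for all $t$. Then $T=\{t:m(t)>0\}$ is discrete, and the following are equivalent.*

*(i) Equation (1) holds on a dense set of times.*

*(ii) There is a generalized covector field $\beta=(\beta_i)$ along $x$, the interaction force, with $(\dot x,\beta)\in E$ and $(\dot x_i,d_DL_i-\beta_i)\in D_i$ for all $i$.*

*(iii) We have $\dot q\in\Delta$, and $\delta\mathcal S=\int\langle\eta,\dot x\rangle\,dt$ for all variations $\delta z$ and all smooth compactly supported $\eta$ with $\delta q\in\Delta$ and $(\delta x,\eta)\in E$.*

*(iv) We have $\dot q\in\Delta$, and there is a generalized $\beta$ with $(\dot x,\beta)\in E$ such that $\delta\mathcal S_i+\int\langle\beta_i,\delta x_i\rangle\,dt=0$ for every $i$ and all variations with $\delta q_i\in\Delta_i$.*

*In that case (1) holds at all $t\notin T$. The force can be chosen with a pole of order at most $m(t_0)$ at every $t_0$, and of order at most $m(t_0)-1$ at every $t_0\in T$ where (1) holds.*

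For the interactions of [1], taking $\delta z=0$ in (iii) gives $\dot q\in\Sigma$. Then (iii) is their Lagrange–d'Alembert–Pontryagin principle.

Theorem 1 also holds, with the same proof, in the presence of smooth external forces $f_i(t)$. One replaces $L_q$ by $L_q+f$.

**Theorem 2.** *Let $E$ be the lift of $\Sigma\oplus\Sigma^\circ$. Let $q$ be any curve tangent to $\Delta\cap\Sigma$, and put $z=(q,\dot q,L_v)$. The following hold near $t=0$.*

*(a) If $m(0)=\infty$, there are external forces for which (1) holds at all times and (iii) holds, but no interaction force exists on any neighbourhood of $0$.*

*(b) If $1\le m(0)<\infty$, each of the two pole orders in Theorem 1 is unavoidable for suitable external forces.*

Thus validity of (1) at all times guarantees a locally integrable interaction force, for all external forces, exactly when $m\le1$. The force can then be taken smooth.

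### Generic interactions

Let $(X,H)$ be either $(Q,\Delta)$ or $(M,\tilde\Delta)$, and let $\varpi:M\to X$ be $\pi$ or the identity, respectively. We consider two families of Dirac structures $F$ on $X$, each with the Whitney $C^\infty$ topology.

- The family $\mathcal C_s$ consists of all $F=\Sigma\oplus\Sigma^\circ$ with $\Sigma\subset TX$ of corank $s\ge1$.
- The family $\mathcal D$ consists of all Dirac structures on $X$. For this family we set $s=1$.

Put $r=c+s$. For any two-form $B$ on $M$, define the interaction
$$E_{F,B}=\{(u,\varpi^*\alpha+B^\flat u):(T\varpi\,u,\alpha)\in F\}.$$
The setting of [1] is $X=Q$, $F\in\mathcal C_s$, $B=0$. The form $B$ accounts for magnetic and gyroscopic couplings. Taking $X=M$ and $F\in\mathcal D$ gives every interaction.

Write $\gamma=\varpi\circ x$. Call the curve *admissible* if $\gamma$ is tangent to $H$ and, for the family $\mathcal C_s$, also to $\Sigma$. Let $\mu(t_0)$ be the vanishing order of $\gamma(t)-\gamma(t_0)$ in a chart. In particular $\mu=1$ wherever $\dot q\ne0$.

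**Theorem 3.** *Let $Q$ and $\Delta$ be real-analytic. Each family contains an open dense set of $F$ such that, for every $B$ and every admissible smooth curve,*
$$m(t)\le r\,\mu(t)\qquad\text{for all }t.$$
*For these $F$, all $B$ and all Lagrangians, (i)–(iv) are therefore equivalent for every curve with $\mu$ everywhere finite. The interaction force can be chosen with poles of order at most $r\mu$.*

*If $\Delta$ is only smooth, the same holds for a residual set of $F$ and all curves with $\mu\equiv1$.*

**Theorem 4.** *Let $\Delta$ be any smooth constraint with $c\ge1$ and all $\Delta_i\neq0$. Suppose that $r<\dim X$ and that $TX$ has a subbundle of corank $s$. Then the family contains a nonempty open set of $F$ with the following properties, for every $B$.*

*(a) There are Lagrangians $L_i$ and a solution of (i)–(iv) with $\mu(0)=1$ and $m(0)=r$. Its interaction force is unique for $t\ne0$, and $|\beta(t)|\asymp|t|^{-r}$.*

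*(b) There are also Lagrangians and a curve satisfying (1) at all times whose force is unique for $t\neq0$, with $|\beta(t)|\asymp|t|^{1-r}$. This force is not integrable.*

*If $X=Q$ and $B=0$, one can take $L_i=\frac12|v_i|^2-V_i(q_i)$ with any prescribed metrics.*

Reparametrizing the curve in (a) by $t\mapsto t^\mu$ gives order $r\mu$, so the inequality in Theorem 3 is sharp for every $\mu$. A flat reparametrization gives infinite order. By Theorem 2, flat stops must therefore be excluded when external forces are allowed.

Holonomic couplings are not generic among all constraints, and they obey a different bound.

**Theorem 5.** *Let $\Delta$ be integrable, with $c,s\ge1$ and $r=c+s<\dim Q$. For a residual set of maps $\phi:Q\to\mathbb R^s$, the interaction $\Sigma=\ker d\phi$, defined where $\phi$ is a submersion, satisfies*
$$m\le\lfloor (r+1)/2\rfloor$$
*along all immersed admissible curves. This value is attained for a nonempty open set of $\phi$.*

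## 3. Proof of Theorem 1

Discreteness of $T$ follows from (2). Each of (i)–(iv) implies $\dot q\in\Delta$ and $p=L_v$ at all times. For (i) this follows by continuity, and in (iii) and (iv) one varies $v$ alone. So assume these two conditions, and put
$$e=d_DL-\Omega^\flat\dot x=(\dot p-L_q)\,dq+(v-\dot q)\,dp. \tag{3}$$
Integration by parts gives $\delta\mathcal S_i=-\int\langle e_i,\delta x_i\rangle\,dt$. Define a smooth section $b$ of $x^*E^*$ by
$$\langle b,(u,\eta)\rangle=e(u)+\eta(\dot x).$$
Since $E=E^\perp$, for $\lambda\in K$ we have $(\dot x,e-\lambda)\in E$ if and only if $R\lambda=b$. This gives three translations.

- Equation (1) at time $t$ says that $b(t)\in\operatorname{im}R(t)$.
- Both (ii) and (iv) say that $(\dot x,\beta)\in E$ and $\lambda=e-\beta\in K$. So both say that $R\lambda=b$ has a generalized solution.
- Statement (iii) says that $\int\langle b,\psi\rangle\,dt=0$ for all test sections $\psi$ of $x^*E$ with $R^*\psi=0$.

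Hence (ii) and (iv) are equivalent and imply (iii). Statement (i) also implies (iii), because the continuous function $\langle b,\psi\rangle$ then vanishes on a dense set. These implications do not use finiteness of $m$.

Now assume (iii), and use the frames (2), where $R_\infty=0$. Testing with the last components gives $b_j=0$ for $j>\ell$. So (1) holds off $T$. A local solution is
$$\lambda_j=b_j\operatorname{pf}(t^{-m_j})\quad(j\le\ell),\qquad \lambda_j=0\quad(j>\ell),$$
where the finite part satisfies $t^k\operatorname{pf}(t^{-k})=1$. If (1) holds at $0$, then $b_j(0)=0$ whenever $m_j>0$. For these $j$ we then use $(b_j/t)\operatorname{pf}(t^{1-m_j})$ instead.

Patch the local solutions with a partition of unity in which each point of $T$ lies only in the support of its own cutoff. This gives the required force. ∎

## 4. Proof of Theorem 2

Up to zero rows, $R$ is now the restriction map $\Delta^\circ\to\Sigma^*$, and $b=(\dot p-L_q-f)|_\Sigma$. By choosing $f$ we can make $b$ any smooth section of $\Sigma^*$ along $q$.

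For (b), take $b_\ell=1$ or $b_\ell=t$ in the frames (2), with the other components zero. Then $\lambda_\ell=t^{-m(0)}$ or $t^{1-m(0)}$ for $t\ne0$.

For (a), write $A=R_\infty$. On a small compact interval around $0$, let $\mathcal B$ be the Fréchet space of smooth $b$ with $b(t)\in\operatorname{im}A(t)$ for every $t$. It suffices to find $b\in\mathcal B$ for which $A\lambda=b$ has no generalized solution near $0$.

Suppose there is no such $b$. Generalized functions have locally finite order. So $\mathcal B$ is the union, over large $j$, of the closed convex symmetric sets
$$\Big\{b:\ \Big|\int b\cdot\psi\,dt\Big|\le j\|A^T\psi\|_{C^j}\ \text{ for all }\psi\in C_c^\infty(-1/j,1/j)\Big\}.$$
By Baire's theorem, one of them is a neighbourhood of zero. Thus for some $j,l,C$,
$$\Big|\int b\cdot\psi\,dt\Big|\le C\|b\|_{C^l}\|A^T\psi\|_{C^j} \tag{4}$$
for all $b\in\mathcal B$ and all such $\psi$.

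Fix $N>j+l+1$. Let $\varepsilon$ be the largest modulus of an entry of $A$ on $[-\tau,\tau]$, and put $h=\varepsilon^{1/N}$. Since $A$ is flat and has nonzero germ, $0<h\le\tau$ for small $\tau$.

Choose an interval $[t_1,t_1+h]\subset[-\tau,\tau]$ on which the maximum is attained. The function $\sigma\mapsto\varepsilon^{-1}A(t_1+h\sigma)$ and its $N$th derivative are bounded on $[0,1]$, uniformly in $\tau$. Hence so are the intermediate derivatives.

It follows that some entry $A_{ik}$ has constant sign and modulus at least $\varepsilon/2$ on a subinterval of length comparable to $h$. Let $\chi\ge0$ be a fixed bump function rescaled to that subinterval. Take $b=\chi A\mathbf e_k$ and $\psi=\chi\mathbf e_i$ in (4). We get
$$\varepsilon h\le C'\varepsilon^2h^{-j-l},$$
that is, $1\le C'h^{N-j-l-1}$. This is false as $\tau\to0$. ∎

## 5. Proof of Theorem 3

We count conditions along immersed curves, in the spirit of Thom–Boardman theory. That count does not apply at cusps and stops, which we reach by a perturbation argument. Dividing a contact order by the multiplicity $\mu$ follows D'Angelo's notion of finite type.

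Let $n=\dim X$ and $d=n-c$. If $c=0$ then $m=0$. If $H=0$ or $\Sigma=0$, admissible curves are constant. We exclude these cases.

### Local form

There is a surjective bundle map $E_{F,B}\to\varpi^*F$. Consequently $R$ is, up to zero rows, the analogous map $H^\circ\to F^*$ along $\gamma$. In particular $m$ does not depend on $B$.

Over a coordinate chart of $X$, we use the usual graph charts for $F$.

- **Family $\mathcal D$.** Choose two complementary constant maximal isotropic subspaces, with dual bases. Elements of $TX\oplus T^*X$ become pairs $(w,\zeta)\in\mathbb R^n\times\mathbb R^n$, and $F=\{\zeta=Gw\}$ for a skew matrix function $G$. Every pure covector is isotropic, so it satisfies $w\cdot\zeta=0$.
- **Family $\mathcal C_s$.** Write covectors as $(w,\zeta)\in\mathbb R^s\times\mathbb R^{n-s}$ and vectors as $(a,a')$. Then $\Sigma^\circ=\{\zeta=Gw\}$ and $\Sigma=\{a+G^Ta'=0\}$ for a matrix function $G$.

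In both cases, for a section $\lambda=(w,\zeta)$ of $H^\circ$ along $\gamma$, the element $R\lambda$ is represented by
$$\omega=\zeta-G(\gamma)w.$$
If $\lambda(0)\ne0$ and $\omega(0)=0$, then $w(0)\ne0$. After relabelling, $w_1(0)\neq0$.

Call an $r$-jet of $F$ at a point *bad* if there are an immersed curve germ $\gamma$ through that point, tangent to $H$, and a section $\lambda$ of $\gamma^*H^\circ$ with $\lambda(0)\ne0$, such that
$$\omega=O(t^{r+1}), \tag{5}$$
and, for the family $\mathcal C_s$, also
$$a+G(\gamma)^Ta'=O(t^r),\qquad\text{where }\dot\gamma=(a,a'). \tag{6}$$
These conditions are intrinsic and involve only $r$-jets. Let $Z$ be the set of bad jets. Let $f$ be the fibre dimension of the jet bundle over $X$.

### Step 1: $Z$ has dimension less than $f$

Locally, a curve tangent to $H$ is determined by its initial point and by $d$ of its coordinate functions, which are arbitrary. We may use one of these as the parameter. We may also rescale $\lambda$ so that one of its $c$ components equals 1. Up to finitely many such choices, the $r$-jets of $(\gamma,\lambda)$ therefore depend on
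$$n+r(d-1)+(r+1)(c-1)=r(n-2)+n+c-1 \tag{7}$$
parameters.

Fix these parameters. Since $\gamma$ is immersed, the linear map from $r$-jets of $G$ to $r$-jets of $G\circ\gamma$ is onto.

For $\mathcal D$, components $2,\dots,n$ of (5) determine $G_{21},\dots,G_{n1}$ along $\gamma$, modulo $t^{r+1}$, in terms of the entries $G_{ij}$ with $i,j\ge2$. These are $(r+1)(n-1)$ independent affine conditions.

For $\mathcal C_s$, condition (5) determines the first column of $G\circ\gamma$ modulo $t^{r+1}$ in terms of the other columns. Condition (6) forces $a'(0)\ne0$, say $a'_1(0)\ne0$. Its components $2,\dots,s$ then determine $G_{12},\dots,G_{1s}$ along $\gamma$, modulo $t^r$, in terms of the entries outside the first row and column. Together these are $(r+1)(n-s)+r(s-1)$ independent affine conditions.

In both cases the number of conditions is $r(n-1)+n-s$. It exceeds (7) by
$$r-c-s+1=1.$$
The conditions depend smoothly on the parameters. Hence $Z$ is covered by countably many smooth images of manifolds of dimension $f-1$.

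### Step 2: the generic set

We use Thom's transversality theorem [10] in the following form. If a set of jets is covered by countably many smooth images of manifolds of dimension less than $f$, then the sections whose jets avoid it form a residual, hence dense, set. The reason is that, in a chart, the polynomials $P$ of degree at most $r$ for which $j^r(G+P)$ meets the set form a null set in $\mathbb R^f$.

So for smooth $H$, a residual set of $F$ has no bad jets.

Now let $H$ be analytic. In a graph chart over a small closed coordinate box, $Z$ is the projection of a set defined by polynomial equations and inequations. Their arguments are the jet variables and finitely many derivatives of the analytic functions defining $H$. So $Z$ is globally subanalytic there.

The closure of a globally subanalytic set has the same dimension and is a finite union of analytic submanifolds [11]. Thom's theorem therefore applies to $\overline Z$, and
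$$\mathcal G=\{F:j^rF(X)\cap\overline Z=\emptyset\}$$
is dense. It is open because $\overline Z$ is closed.

### Step 3: a curve violating the bound gives a jet in $\overline Z$

Suppose an admissible curve has $\mu=\mu(0)<\infty$ and $m(0)>r\mu$. A suitable basis vector in (2) gives a section $\lambda$ with $\lambda(0)\ne0$ and
$$\omega=O(t^{r\mu+1}).$$
This includes the case $m(0)=\infty$. If $\mu=1$, the jet of $F$ at $\gamma(0)$ is bad. This proves the bound for smooth $\Delta$.

For general $\mu$, rescale $\lambda$ so that $w_1\equiv1$. We need two identities. For $\mathcal D$, isotropy and skew-symmetry give
$$\omega\cdot w=\zeta\cdot w-w\cdot Gw=0. \tag{8}$$
For $\mathcal C_s$, admissibility gives
$$\omega\cdot a'=\zeta\cdot a'-w\cdot G^Ta'=\zeta\cdot a'+w\cdot a=\lambda(\dot\gamma)=0. \tag{9}$$

Choose a coordinate $y$ on $X$ such that $y(t)=y(\gamma(t))$ has $y(t)-y(0)$ of order exactly $\mu$. The operator $\partial=\dot y^{-1}\,d/dt$ lowers vanishing orders by at most $\mu$. Hence $\partial^j\omega(\tau)\to0$ as $\tau\to0$, for $0\le j\le r$.

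For small $\tau\ne0$, define a polynomial function on the chart by
$$\omega_\tau=\sum_{j=0}^r\frac{\partial^j\omega(\tau)}{j!}\,\big(y-y(\tau)\big)^j .$$
Its coefficients tend to zero with $\tau$. Near $t=\tau$ the curve is immersed and $y$ is a parameter on it. So $\omega_\tau\circ\gamma\equiv\omega$, where $\equiv$ denotes equality modulo $(t-\tau)^{r+1}$.

For $\mathcal D$, take the skew matrix $G_\tau=G+\omega_\tau\mathbf e_1^T-\mathbf e_1\omega_\tau^T$. By (8), along $\gamma$,
$$\zeta-G_\tau w\equiv\omega-\omega+\mathbf e_1(\omega\cdot w)=0 .$$
For $\mathcal C_s$, take $G_\tau=G+\omega_\tau\mathbf e_1^T$. By (9), along $\gamma$,
$$\zeta-G_\tau w\equiv0,\qquad a+G_\tau^Ta'\equiv\mathbf e_1(\omega\cdot a')=0 .$$

In both cases the $r$-jet of $G_\tau$ at $\gamma(\tau)$ is bad. As $\tau\to0$, it converges to the $r$-jet of $G$ at $\gamma(0)$. That jet therefore lies in $\overline Z$, so $F\notin\mathcal G$. This proves $m\le r\mu$ for $F\in\mathcal G$.

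Finally, each of (i)–(iv) implies (iii) with no hypothesis on $m$. Statement (iii) implies admissibility: for $\mathcal C_s$, take $\delta z=0$ and $\eta\in\varpi^*\Sigma^\circ$. The remaining assertions now follow from Theorem 1. ∎

## 6. Proof of Theorem 4

Here $2\le r<n$. Use coordinates $(\xi,y,w,u)\in\mathbb R\times\mathbb R\times\mathbb R^{n-r-1}\times\mathbb R^{r-1}$. Our model is an unfolded saddle-node:
$$\theta_j^0=du_j\quad(j<r),\qquad \theta_r^0=y\,d\xi-P\,dy+w\cdot dw,\qquad P=\xi^r+\sum_{j=1}^{r-1}u_j\xi^{j-1}.$$

**Lemma.** *Let $\theta_1,\dots,\theta_r$ be one-forms sufficiently $C^\infty$-close to the model on the unit ball. There is a smooth curve germ $\gamma$, with $\gamma(0)$ near $0$ and $\dot\gamma(0)$ near $\partial_\xi$, such that $\theta_j(\dot\gamma)=0$ for all $j$ and, as covector fields along $\gamma$,*
$$\theta_r=\sum_{j<r}g_j\theta_j+t^r\rho. \tag{10}$$
*Here $g_j$ and $\rho$ are smooth, and $\theta_1,\dots,\theta_{r-1},\rho$ are linearly independent.*

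**Proof.** *An approximate curve.* Let $\mathcal N=\bigcap_{j<r}\ker\theta_j$. Subtract from $\theta_r$ a combination of the other forms to remove its $du$ terms. This leaves
$$\omega=A_1\,d\xi+A_2\,dy+A_3\cdot dw .$$
Near the origin, $W=\{A_1=0,\ A_3=0\}$ is an $r$-dimensional submanifold close to $\{y=0,\ w=0\}$. The intersection $TW\cap\mathcal N$ is spanned by a vector field $Y$ with $Y\xi=1$.

Consider the map
$$(A_2,YA_2,\dots,Y^{r-1}A_2):W\to\mathbb R^r.$$
For the model it is $-(P,\partial_\xi P,\dots,\partial_\xi^{r-1}P)$, which has a nondegenerate zero at the origin. This zero persists under perturbation. Let $\gamma_0$ be the integral curve of $Y$ through it. Then $\gamma_0$ is tangent to $\mathcal N$, and all coefficients of $\omega$ are $O(t^r)$ along $\gamma_0$.

*The equations for a correction.* Let $Y'$ be the section of $\mathcal N$ whose $(\xi,y,w)$ components are $(0,1,0)$. Define
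$$\Psi(t,\eta,\nu)=\exp(\eta Y')\big(\gamma_0(t)+(0,0,0,\nu)\big).$$
The forms $\Psi^*\theta_j$ with $j<r$ have no $d\eta$ term. Their vanishing is equivalent to an equation $d\nu=U\,dt$ with $U(t,0,0)=0$. Also $\Psi^*\omega=a_1\,dt+a_2\,d\eta$, where $a_2=A_2\circ\Psi$ and $a_i(t,0,0)=O(t^r)$.

Substitute $\eta=t^r\bar\eta$ and $\nu=t^r\bar\nu$. Then $U=t^r\bar U$ and $a_i=t^r\bar a_i$, where $\bar U$ and $\bar a_i$ are smooth in $(t,\bar\eta,\bar\nu)$.

At $t=0$ and $\bar\nu=0$, the functions $\bar a_1$ and $\bar a_2$ are affine in $\bar\eta$. They are close to their model values $\bar\eta$ and $-1$. So $\bar a_1$ has a simple zero $\bar\eta_0$ at which $\bar a_2\ne0$. The equations $\theta_j(\dot\gamma)=0$ become
$$t^r\bar\eta'=\Phi:=-\bar a_1/\bar a_2-rt^{r-1}\bar\eta,\qquad t\bar\nu'+r\bar\nu=t\bar U. \tag{11}$$
At $(0,\bar\eta_0,0)$ we have $\Phi=0$ and $\kappa:=\partial_{\bar\eta}\Phi\ne0$.

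System (11) has a formal power series solution starting at $(\bar\eta_0,0)$. Indeed, since $r\ge2$, the coefficients of $t^k$ determine first $(k+r)\bar\nu_k$ and then $\kappa\bar\eta_k$ from the earlier coefficients.

*A smooth solution.* That the formal solution is realized by a smooth one is a case of a theorem of Malgrange [12]. Here is a direct proof.

By Borel's lemma, choose smooth functions with these Taylor series. The corrections $(\varphi,\psi)$ must satisfy
$$t^r\varphi'-\kappa\varphi=N_1(t,\varphi,\psi),\qquad t\psi'+r\psi=N_2(t,\varphi,\psi).$$
The $N_i$ are smooth, $N_i(t,0,0)$ is flat, and $\partial_\varphi N_1$, $\partial_\varphi N_2$, $\partial_\psi N_2$ vanish at the origin. After rescaling $\psi$ by a constant and shrinking the neighbourhood, the Lipschitz constant of $(N_1,N_2)$ in $(\varphi,\psi)$ is as small as we wish.

On $(0,\delta]$, put $d\sigma=t^{-r}dt$. The two linear operators have right inverses
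$$g\mapsto\int^\sigma e^{\kappa(\sigma-\sigma')}g\,d\sigma',\qquad g\mapsto t^{-r}\int_0^t\tau^{r-1}g\,d\tau .$$
The first integral starts at $t=0$ if $\kappa<0$, and at $t=\delta$ if $\kappa>0$.

For each $k\ge0$, take the weight $h_k=\min(t,\delta_k)^k$, where $\delta_k>0$ and $k\delta_k^{r-1}\le|\kappa|/2$. Then $0\le d\log h_k/d\sigma\le|\kappa|/2$. In the norm $\sup|g|/h_k$, the two inverses are therefore bounded by $2/|\kappa|$ and $1/r$, independently of $k$.

For small $\delta$, Picard iteration from zero stays in the neighbourhood, by the case $k=0$, and converges in all these norms. The limit is $O(t^k)$ for every $k$. Differentiating the equations shows the same for all its derivatives. The same argument applies on $[-\delta,0)$. Hence (11) has a smooth solution through $(0,\bar\eta_0,0)$.

Set $\gamma(t)=\Psi(t,t^r\bar\eta,t^r\bar\nu)=\gamma_0(t)+O(t^r)$. Along $\gamma$ we have $\omega=t^r\rho$ with $\rho$ smooth. The covector $\rho$ has no $du$ terms, and its $dy$ coefficient is $\bar a_2\neq0$. This proves the lemma. ∎

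**The open set.** Choose coordinates on $X$ in which $H^\circ$ is spanned at the origin by $du_1,\dots,du_c$. Since all $\Delta_i\neq0$, we can also arrange that $\partial_\xi$ projects to a nonzero vector in each $TQ_i$. After dilating the coordinates, $H^\circ$ has a frame $\theta_1,\dots,\theta_c$ as close as we wish to $du_1,\dots,du_c$ on the unit ball.

On that ball, let $\Sigma_0$ be the common kernel of the $s$ independent forms
$$du_{c+1},\ \dots,\ du_{r-1},\ du_1+\theta_r^0 .$$
The ball is contractible and the Grassmannian is connected. So $\Sigma_0$ extends to $X$, by modifying a given corank $s$ subbundle on a slightly larger ball.

For every $\Sigma$ near $\Sigma_0$, the annihilator $\Sigma^\circ$ has a frame $\theta_{c+1},\dots,\theta_{r-1},\theta_1+\theta_r$ to which the lemma applies. The resulting curve $\gamma$ is admissible. By (10), the sum map $H^\circ\oplus\Sigma^\circ\to T^*X$ has diagonal entries $1,\dots,1,t^r$ in normal form. Up to zero rows, this map is equivalent to $R\oplus\mathrm{id}$. Hence $m(0)=r$.

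**The Lagrangians.** Lift $\gamma$ to a curve $x=(q,p)$. Every $\dot q_i(0)$ is nonzero. We use the fact that any smooth covector field along a short embedded arc is the differential of a function, restricted to that arc.

It follows that any $e=e_q\,dq+e_p\,dp$ can be realized in (3). Put $v=\dot q+e_p$, and prescribe
$$dL_i=(\dot p_i-e_{q_i})\,dq_i+p_i\,dv_i$$
along the arc $(q_i,v_i)$.

If $X=Q$ and $e$ is the pullback of a covector field along $q$, we may instead use given metrics. Take $v=\dot q$, $p=v^\flat$ and $L_i=\frac12|v_i|^2-V_i$, with $dV_i=e_{q_i}-(\nabla_t\dot q_i)^\flat$ along $q_i$.

Choose $e=\varpi^*\rho+B^\flat\dot x$. For $t\ne0$ the sum $H^\circ+\Sigma^\circ$ is direct, and it contains $\rho$ by (10). So (1) holds for $t\ne0$, and the force there must be
$$\beta=B^\flat\dot x+t^{-r}\,\varpi^*\Big(\theta_1+\theta_r-\sum_{c<j<r}g_j\theta_j\Big).$$
The covector in parentheses does not vanish. This proves (a) for $\mathcal C_s$. Replacing $\rho$ by $t\rho$ makes (1) hold at $0$ as well, and gives (b).

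**The family $\mathcal D$.** Take $s=1$ and $F$ near $\Sigma_0\oplus\Sigma_0^\circ$. The dimension of $F\cap T^*X$ is upper semicontinuous, and its parity is locally constant on the isotropic Grassmannian. So it equals 1. Hence $F$ is given by a hyperplane field $\Sigma$ near $\Sigma_0$ together with a two-form on $X$. Absorb the pullback of that form into $B$ and apply the previous case. If $X=Q$ and the original $B$ is zero, $e$ is still a pullback from $Q$. ∎

## 7. Proof of Theorem 5

Let $n=\dim Q$, and use foliation coordinates $(u,\xi)\in\mathbb R^c\times\mathbb R^d$ with $\Delta=\ker du$. Put $k=\lfloor(r+1)/2\rfloor+1$, so that $2k-1>r$.

Suppose an immersed admissible curve $\gamma$ has $m(0)\ge k$. Both $u$ and $\phi$ are constant along it. By (2), there is $w(t)\in\mathbb R^s$ with $w(0)\ne0$ and
$$w\cdot\partial_\xi\phi(\gamma)=O(t^k).$$
After relabelling, we may assume that $w_1\equiv1$ and that $\xi_1$ is the parameter. Let $\bar\gamma$ and $\bar w$ be the Taylor polynomials of degree $k-1$. They depend on
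$$n+(k-1)(d-1)+k(s-1)$$
parameters.

Taylor's formula gives
$$\phi(\bar\gamma)-\phi(\gamma(0))=\partial_\xi\phi(\gamma)(\bar\gamma-\gamma)+O(t^{2k}).$$
Therefore
$$\begin{aligned}
\phi_j(\bar\gamma)-\phi_j(\gamma(0))&=O(t^k)&&(2\le j\le s),\\
\bar w\cdot\partial_{\xi_i}\phi(\bar\gamma)&=O(t^k)&&(2\le i\le d),\\
\bar w\cdot\big(\phi(\bar\gamma)-\phi(\gamma(0))\big)&=O(t^{2k}).
\end{aligned}$$
These are independent linear conditions on the $(2k-1)$-jet of $\phi$. The first line concerns only $\phi_2,\dots,\phi_s$. The other two then prescribe transverse derivatives and values of $\phi_1$ along $\bar\gamma$.

There are $(s-1)(k-1)+(d-1)k+(2k-1)$ conditions. This exceeds the number of parameters by $2k-1-r>0$. Thom's theorem, as used in Section 5, excludes such curves for a residual set of $\phi$.

For sharpness, put $l=\lfloor(r+1)/2\rfloor$, so that $2l-2\le r-1$. Use a foliation chart with coordinates named as in Section 6, in which $\Delta^\circ$ is spanned by $du_1,\dots,du_c$. Near the origin take
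$$g=y^2+|w|^2-\xi^{2l}-\sum_{j=1}^{2l-2}u_j\xi^j,\qquad \phi=(u_{c+1},\dots,u_{r-1},\,u_1+g).$$
This $\phi$ is a submersion near the origin. The curve $(t,t^l,0,0)$ is admissible. Along it, $dg$ vanishes to order exactly $l$ modulo the $du_j$, so $m(0)=l$.

The map $(u_1,\dots,u_c,\phi)$ is a Morin singularity of type $A_{2l-1}$, which is a stable germ [13]. Thus for every nearby $\phi$, this map has an equivalent germ at a nearby point, under diffeomorphisms of source and target. Such an equivalence preserves curves in the fibres and the normal form of the Jacobian along them. So the value $m=l$ persists. ∎

## References

1. H. Jacobs, H. Yoshimura, *Tensor products of Dirac structures and interconnection in Lagrangian mechanics*, arXiv:1105.0105.
2. M. Gualtieri, *Generalized complex geometry*, Ann. of Math. 174 (2011).
3. H. Parks, M. Leok, *Variational integrators for interconnected Lagrange–Dirac systems*, arXiv:1603.01554.
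4. M. Barbero-Liñán, H. Cendra, E. García-Toraño Andrés, D. Martín de Diego, *New insights in the geometry and interconnection of port-Hamiltonian systems*, arXiv:1804.04951.
5. T. Berger, R. Hochdahl, T. Reis, R. Seifried, *Port-Hamiltonian modelling of coupled rigid/flexible multibody systems*, arXiv:2608.05143.
6. P. Frejlich, D. Martínez Torres, *Dirac products and concurring Dirac structures*, arXiv:2412.16342.
7. J. Kirchhoff, *Interconnection of port-Hamiltonian systems is not dynamical*, arXiv:2608.29731.
8. J. Cortés, M. de León, D. Martín de Diego, S. Martínez, *Mechanical systems subjected to generalized nonholonomic constraints*, arXiv:math/0008147.
9. M. Özdemir, *Removal of singularities in the inverse dynamics of parallel robots*, Mech. Mach. Theory 107 (2017); *High-order singularities of 5R planar parallel robots*, Robotica 37 (2019).
10. M. Golubitsky, V. Guillemin, *Stable Mappings and Their Singularities*, Springer, 1973.
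11. L. van den Dries, C. Miller, *Geometric categories and o-minimal structures*, Duke Math. J. 84 (1996).
12. B. Malgrange, *Sur les points singuliers des équations différentielles*, Enseign. Math. 20 (1974).
13. B. Morin, *Formes canoniques des singularités d'une application différentiable*, C. R. Acad. Sci. Paris 260 (1965).
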